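# The most entangled states of many qubits: a constant entropy deficit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis recently found the largest mean entropy of the balanced cuts of four and seven qubits. For larger $n$ his ceilings lie only $O(n2^{-n/2})$ bits below the ideal value $\lfloor n/2\rfloor$. We determine the deficit of the best state to within a factor of two for all large $n$: it lies between $0.42$ and $0.634$ bits for even $n$, and between $0.21$ and $0.361$ bits for odd $n$. Our ceilings improve on his at $n=8,10,12,14$ and at every $n\ge16$.

The proof rests on a new linear inequality between mean entropies at three consecutive subsystem sizes. For Rényi entropies of order at least two and even $n$, we find the limiting deficit exactly, $0.6338\ldots$ bits. The von Neumann bound extends to qudits, where it is asymptotically sharp in large prime-power dimension. All proofs are analytic.

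## 1. Introduction

A pure state of $n$ qubits can be maximally entangled across every cut only for $n=2,3,5,6$ [2–5]. At other sizes one asks how close a state can come on average. Put $k=\lfloor n/2\rfloor$ and

$$
E_k(\psi)=\binom nk^{-1}\sum_{|A|=k}S(\rho_A),\qquad \Delta_n=k-\max_\psi E_k(\psi),
$$

where $S$ is the von Neumann entropy in bits. We call $\Delta_n$ the *deficit*.

Lewis [1] proved that $\Delta_4=1-\frac12\log_23$, as conjectured in [2], and that $\Delta_7=0.0346\ldots$. For $n\ge8$ he converts a bound on the mean purity $\pi_k$ into

$$
\Delta_n\ge c_{2^k}\,(2^k\min\pi_k-1),\qquad c_d=\frac{(d-1)\log_2(d-1)}{d(d-2)}. \tag{1}
$$

Random states give $2^k\min\pi_k<2$, so (1) decays exponentially in $n$. In the other direction, Page's average [6] gives $\Delta_n\le1/(2\ln2)<0.722$ for even $n$ and $\Delta_n\le1/(4\ln2)<0.361$ for odd $n$.

**The two main results.**

**Theorem 1 (entropy ceiling).** *For $n\ge8$,*

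$$
\Delta_n\ \ge\ \max\Bigl\{\frac{9}{40\ln2}\,\frac{n-6}{n+2},\ \ 0.4207-\frac{11}n\Bigr\}\qquad(n\text{ even}),
$$

$$
\Delta_n\ \ge\ \max\Bigl\{\frac{9}{248\ln2}\,\frac{3n-47}{n+3},\ \ 0.2132-\frac{11}n\Bigr\}\qquad(n\text{ odd}).
$$

*In addition, $\Delta_8\ge3/(40\ln2)$.*

Let $\mathcal E_q$ be the mean Rényi-$q$ entropy of the balanced cuts, in bits, and set

$$
\gamma=2\sum_{m\ge1}(-1)^{m-1}\frac{4^{-m(m-1)/2}}{4^m-1}=2\Bigl(\frac13-\frac1{60}+\frac1{4032}-\cdots\Bigr)=0.6338\ldots
$$

**Theorem 2 (large even systems).** *Let $n\to\infty$ through even values.*

*(a) For every $2\le q\le\infty$, $\ k-\max_\psi\mathcal E_q(\psi)\to\gamma$. The same limit holds for the von Neumann entropy maximised over stabilizer states.*

*(b) Over all states, $\limsup\Delta_n<\gamma$.*

Together with Page's bound for odd $n$, these theorems give, for all large $n$,

$$
\boxed{\ 0.42<\Delta_n<0.634\quad(n\text{ even}),\qquad 0.21<\Delta_n<0.361\quad(n\text{ odd}).\ }
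$$

The table compares upper bounds on $\max E_k$ at small sizes, rounded up.

| $n$ | 8 | 10 | 12 | 14 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|
| Ref. [1] | 3.9029 | 4.9163 | 5.9594 | 6.9702 | 7.9800 | 7.9928 | 8.9901 |
| Theorem 1 | 3.8918 | 4.8918 | 5.8609 | 6.8377 | 7.8197 | 7.9896 | 8.8053 |

For $n\ge19$, inequality (1) gives less than $0.018$ bits and Theorem 1 gives more than $0.023$.

**The proof.** Purity is a poor guide to entropy in large dimension, because a few large eigenvalues can double the purity at almost no entropy cost. We instead map each marginal $\rho$ to the function $z\mapsto\rho(\rho+z)^{-1}$, viewed as a vector in a Hilbert space. The inner products we need can be bounded by entropies, with constants independent of dimension. Expanding one squared norm then gives a linear entropy inequality.

**Relation to earlier work.** After [1], the closest work is that of Zhang, Han and Zhang [7]. They prove that the largest fraction of maximally entangled balanced cuts tends to $\prod_{j\ge1}(1-4^{-j})$, and that the minimum mean purity is asymptotically the Haar value. For even $n$, their result on superdense coding with vanishing error implies, through Pinsker's inequality, that $\Delta_n$ stays away from zero. That deduction supplies no numerical constant.

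Our main inequality is an entropic form of the packing argument for Scott's bound [3], which is also used in [7]. The proof of Theorem 2 shares two further ingredients with [7]: random deletions suppress Pauli strings of high weight, and random Hermitian self-dual codes give good states. Other robust nonexistence results [8] are stated for purity, so they suffer the same loss as (1) when converted to entropy.

**Proofs and verification.** Sections 2 and 3 prove Theorems 1 and 2, and Section 4 treats qudits. Two matrix inequalities are proved in the appendices. No step is computer-assisted.

## 2. The entropy ceiling

Fix a unit state $\psi$, and let $h(A)=-\operatorname{tr}\rho_A\ln\rho_A$ be the entropy of a set $A$ in nats. For $j\notin A$ put

$$
\delta(A)=|A|\ln2-h(A),\qquad p(A,j)=\delta(A\cup j)-\delta(A).
$$

Both are nonnegative, by subadditivity. Let $d_s$ be the mean of $\delta(A)$ over $|A|=s$, and let $p_s=d_{s+1}-d_s\ge0$. Then $k-E_k(\psi)=d_k/\ln2$.

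### 2.1 A Hilbert-space embedding

Give Hermitian matrix-valued functions on $(0,\infty)$ the inner product $\langle U,V\rangle=\int_0^\infty\operatorname{tr}U(z)V(z)\,dz$. For $X\succeq0$ define $F(X)(z)=X(X+z)^{-1}$.

**Lemma 3 (overlaps).** *Let $X,Y\succeq0$ and $c>0$. Then $\|F(X)\|^2=\operatorname{tr}X$ and $\langle F(cX),F(cY)\rangle=c\langle F(X),F(Y)\rangle$. If $\operatorname{supp}X\subseteq\operatorname{supp}Y$, then*

$$
\operatorname{tr}X+\tfrac12\operatorname{tr}X(\ln Y-\ln X)\ \le\ \langle F(X),F(Y)\rangle\ \le\ \operatorname{tr}\sqrt X\sqrt Y.
$$

*Proof.* For $x,y>0$ and $\ell=\ln(y/x)$,

$$
K(x,y):=\int_0^\infty\frac{xy\,dz}{(x+z)(y+z)}
=x\Bigl(\frac\ell2+\frac\ell2\coth\frac\ell2\Bigr)=\sqrt{xy}\,\frac{\ell/2}{\sinh(\ell/2)}.
$$

So $K$ is homogeneous of degree one, $K(x,x)=x$, and $x(1+\ell/2)\le K(x,y)\le\sqrt{xy}$. If $X$ and $Y$ have eigenpairs $(x_\alpha,u_\alpha)$ and $(y_\beta,v_\beta)$, their overlap is $\sum|\langle u_\alpha|v_\beta\rangle|^2K(x_\alpha,y_\beta)$, summed over positive eigenvalues. Apply the scalar statements termwise. ∎

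### 2.2 The cost of adding one qubit

Let $\Pi_jU=\frac14\sum_{a=0}^3\sigma_a^{(j)}U\sigma_a^{(j)}$, with $\sigma_0=I$. This is the orthogonal projection onto operators that act as the identity on qubit $j$. For $T=A^c$ and $j\in T$, put

$$
\chi(A,j)=\sum_{a=1}^3\bigl\langle F(\rho_T),\sigma_a^{(j)}F(\rho_T)\sigma_a^{(j)}\bigr\rangle
=4\|\Pi_jF(\rho_T)\|^2-1.
$$

We compare $\chi$ with $p$ through the following inequality, proved in Appendix A.

**Lemma 4 (determinant inequality).** *Let $B$ be Hermitian on $\mathcal H\otimes\mathbb C^2$, with zero partial trace over $\mathbb C^2$ and with $I+B\succ0$. Then $-\ln\det(I+B)\ge\frac38\operatorname{tr}B^2$.*

**Proposition 5.** $\chi(A,j)\le\frac83\,p(A,j)$.

*Proof.* Write $2\rho_{A\cup j}=X+Y$, where $X=\rho_A\otimes I$ and $Y=\sum_{a=1}^3y_a\otimes\sigma_a$. For every $z>0$, the matrix

$$
B_z=(X+z)^{-1/2}\,Y\,(X+z)^{-1/2}
$$

satisfies the hypotheses of Lemma 4.

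Take a Schmidt decomposition $\psi=\sum_\alpha\sqrt{\lambda_\alpha}\,u_\alpha\otimes v_\alpha$ across $A|T$. Then $\langle u_\alpha|y_a|u_\beta\rangle=\sqrt{\lambda_\alpha\lambda_\beta}\,\langle v_\beta|\sigma_a^{(j)}|v_\alpha\rangle$, so

$$
\int_0^\infty\operatorname{tr}B_z^2\,dz
=2\sum_{a,\alpha,\beta}K(\lambda_\alpha,\lambda_\beta)\,|\langle v_\beta|\sigma_a^{(j)}|v_\alpha\rangle|^2=2\chi(A,j). \tag{2}
$$

Also $-\ln\det(I+B_z)=\operatorname{tr}\ln(X+z)-\operatorname{tr}\ln(X+Y+z)$. Integrate this eigenvalue by eigenvalue. The terms at infinity cancel because $\operatorname{tr}Y=0$, leaving

$$
-\int_0^\infty\ln\det(I+B_z)\,dz=\operatorname{tr}(X+Y)\ln(X+Y)-\operatorname{tr}X\ln X=2p(A,j).
$$

Lemma 4 compares the two integrands. ∎

### 2.3 A linear entropy inequality

**Theorem 6.** *Let $0\le s\le k-2$, $t=n-s$ and $\beta=3/(2^{n-2s}-1)$. Every pure $n$-qubit state satisfies*

$$
\boxed{\ \frac83\Bigl(1-\frac1t\Bigr)p_{s+1}\ \ge\ 3\Bigl(\beta-\frac1t\Bigr)+(1-\beta)\,p_s-4\beta\,d_{s+1}.\ } \tag{3}
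$$

*Proof.* Fix $A$ with $|A|=s$, and let $T=A^c$. On the $t$ qubits of $T$ define

$$
N_i=4\Pi_i\rho_T=2\rho_{T\setminus i}\otimes I_i,\qquad J=2^{-s}I,
$$

$$
F_i=F(N_i),\qquad \bar F=\frac1t\sum_{i\in T}F_i,\qquad G=(1-\beta)F(\rho_T)+\beta F(J).
$$

Note that $0<\beta\le\frac15$. We estimate the three terms of $\|\bar F-G\|^2\ge0$.

*The norm of $\bar F$.* We have $\|F_i\|^2=4$ and $\Pi_iF_i=F_i$. For $i\ne j$, homogeneity gives $\|\Pi_jF_i\|^2=1+\chi(A\cup i,j)$. The projections commute, so

$$
\langle F_i,F_j\rangle=\langle\Pi_jF_i,\Pi_iF_j\rangle\le1+\tfrac12\chi(A\cup i,j)+\tfrac12\chi(A\cup j,i).
$$

Writing $\mathbb E$ for the mean over $A$ and using Proposition 5,

$$
\mathbb E\|\bar F\|^2\le\frac4t+\Bigl(1-\frac1t\Bigr)\Bigl(1+\frac83p_{s+1}\Bigr).
$$

*The norm of $G$.* Since $\rho_T$ has rank at most $2^s$, Lemma 3 gives

$$
\langle F(\rho_T),F(J)\rangle\le2^{-s/2}\operatorname{tr}\sqrt{\rho_T}\le1.
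$$

Also $\|F(J)\|^2=2^{n-2s}$. Hence $\|G\|^2\le1+(2^{n-2s}-1)\beta^2=1+3\beta$.

*The cross term.* We have $\rho_T\preceq N_i$, $h(T)=h(A)$ and $h(T\setminus i)=h(A\cup i)$. Lemma 3 therefore gives

$$
\langle F(\rho_T),F_i\rangle\ge1+\tfrac12p(A,i),\qquad
\langle F_i,F(J)\rangle\ge4-2\delta(A\cup i).
$$

Consequently

$$
2\,\mathbb E\langle\bar F,G\rangle\ge2+6\beta+(1-\beta)p_s-4\beta d_{s+1}.
$$

Substituting the three estimates into $\|\bar F\|^2\ge2\langle\bar F,G\rangle-\|G\|^2$ proves (3). ∎

At $n=6$ and $s=1$ we have $\beta=1/t$, and the absolutely maximally entangled state attains equality in (3).

### 2.4 Proof of Theorem 1

*One step.* Take $s=k-2$ in (3) and discard $(1-\beta)p_s\ge0$. This gives

$$
d_k=d_{k-1}+p_{k-1}\ge\frac{9(t\beta-1)}{8(t-1)}+\Bigl(1-\frac{3t\beta}{2(t-1)}\Bigr)d_{k-1}\ge\frac{9(t\beta-1)}{8(t-1)}.
$$

Here $(t,\beta)=(k+2,\frac15)$ for even $n$ and $(k+3,\frac3{31})$ for odd $n$. These values give the first entry of each maximum.

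*Three steps.* Put $x_r=d_{k-r}$ and $\varepsilon=9/(4n)$. Take $s=k-r$ in (3). Since $t\ge n/2$ and $p_{s+1}\ge0$,

$$
x_{r-2}\ge\tfrac98\beta-\varepsilon+\tfrac18(11-15\beta)\,x_{r-1}-\tfrac38(1-\beta)\,x_r .
$$

Use this for $r=2,3,4$, simplifying the last case with $0\le x_4\le x_3$:

$$
\begin{array}{l|l}
n\text{ even}&n\text{ odd}\\\hline
x_0\ge\frac9{40}-\varepsilon+x_1-\frac3{10}x_2&x_0\ge\frac{27}{248}-\varepsilon+\frac{37}{31}x_1-\frac{21}{62}x_2\\[3pt]
x_1\ge\frac3{56}-\varepsilon+\frac97x_2-\frac5{14}x_3&x_1\ge\frac{27}{1016}-\varepsilon+\frac{169}{127}x_2-\frac{93}{254}x_3\\[3pt]
x_2\ge\frac9{680}-\varepsilon+\frac12x_3&x_2\ge\frac{27}{4088}-\varepsilon+\frac12x_3
\end{array}
$$

Add the left column with weights $1,1,\frac{69}{70}$, and the right column with weights $1,\frac76,\frac65$. In the resulting lower bounds for $x_0$, the coefficients of $x_1,x_2,x_3$ are nonnegative. The constant terms exceed $0.29161$ and $0.1478$ respectively, and the error is at most $\frac{101}{30}\varepsilon$. Division by $\ln2$ gives the second entry of each maximum.

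*Eight qubits.* Let $|A|=3$, so that $|T|=5$. Let $\mu_w$ be the squared norm of the component of $F(\rho_T)$ of Pauli weight $w$. Then $\sum_w\mu_w=1$.

As in Rains' shadow inequality [5], the spin flip $U\mapsto\sigma_y^{\otimes5}U^{\mathsf T}\sigma_y^{\otimes5}$ preserves positivity and multiplies weight $w$ by $(-1)^w$. Hence $\sum_w(-1)^w\mu_w\ge0$, that is, $\mu_0+\mu_2+\mu_4\ge\frac12$. Therefore

$$
\sum_{j\in T}\frac{1+\chi(A,j)}4=\sum_w(5-w)\mu_w\ge4\mu_0+\frac12 .
$$

For $J=I/8$, the vector $F(J)$ has weight zero and squared norm $4$. By Lemma 3,

$$
\mu_0\ge2\bigl\langle F(\rho_T),\tfrac14F(J)\bigr\rangle-\bigl\|\tfrac14F(J)\bigr\|^2\ge\tfrac14\bigl(1-\delta(A)\bigr).
$$

Averaging over $A$ and applying Proposition 5 gives $\frac{10}3p_3+d_3\ge\frac14$. Thus $d_4=d_3+p_3\ge\frac3{40}$. ∎

## 3. Rényi entropies and stabilizer states

In this section $n=2k$. Define

$$
f(A)=2^{|A|}\operatorname{tr}\rho_A^2=\sum_{\operatorname{supp}P\subseteq A}\langle P\rangle^2,
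$$

where $P$ runs over Pauli strings. Order the qubits uniformly at random, let $A_s$ be the first $s$ of them, and put $f_s=f(A_s)$. Then $k-\mathcal E_2(\psi)=\mathbb E\log_2f_k$. Complementary purities agree, so

$$
f_s=4^{s-k}\sum_{\operatorname{supp}P\cap A_s=\varnothing}\langle P\rangle^2. \tag{4}
$$

The two expressions for $f_s$ show that $1\le f_s\le f_{s+1}\le4f_s$.

We show that $f_s$ must grow on average. The cheapest way to grow turns out to be by jumps of exactly a factor of four, which is what quaternary linear codes do.

### 3.1 Forced growth of the purity

**Lemma 7.** *Let $\sqrt k\le s<k$ and $\eta=e^8/\sqrt k$. There are functions $g_s,b_s\ge0$ of $A_s$ such that*

$$
\mathbb E[f_{s+1}-f_s\mid A_s]=3\cdot4^{s-k}+g_s-b_s,\qquad
\mathbb E\frac{b_s}{f_s}\le\eta,\qquad \mathbb Eb_s\le\eta\,\mathbb Ef_k .
$$

*Proof.* A string of weight $w$ that avoids $A_s$ also avoids $A_{s+1}$ with probability $y_s/4$, where $y_s=4(1-w/(n-s))$. So the conditional increment is the sum (4) with an extra factor $y_s-1$ in each term. The identity string contributes $3\cdot4^{s-k}$. Let $g_s$ be the sum of the other positive terms, and $-b_s$ the sum of the negative terms.

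Put $L=\lfloor\sqrt k\rfloor$. Then $\mathbb E[b_s\mid A_{s-L}]$ is the sum (4) for $f_{s-L}$, restricted to $w\le n-s$, with extra factors $y_{s-L}\cdots y_{s-1}(1-y_s)_+$. For these weights, $0\le y_s\le y_{s-l}\le y_s+4L/k$ whenever $l\le L$. By the AM–GM inequality each extra factor is at most

$$
\max_{0\le y\le1}\,(y+4L/k)^L(1-y)\le\frac{(1+4L/k)^{L+1}}{L+1}\le\eta .
$$

Hence $\mathbb E[b_s\mid A_{s-L}]\le\eta f_{s-L}$. Both bounds follow from $f_{s-L}\le f_s\le f_k$. ∎

### 3.2 The sharp lower bound

For $f\ge1$ define $W_0(f)=\log_2f$ and

$$
V_r(f)=\frac{W_{r-1}(4f)-W_{r-1}(f)}{3f},\qquad W_r=W_{r-1}+3\cdot4^{-r}V_r .
$$

**Lemma 8.** *Each $W_r$ is concave on $[1,\infty)$ and satisfies $0\le W_r'(f)\le2/f$. Hence $0\le V_r(f)\le2/f$. Moreover $W_r(1)\to\gamma$.*

*Proof.* Induction on $r$ gives

$$
W_r(f)=\log_2f+2\sum_{m=1}^r(-1)^{m-1}a_{r,m}f^{-m},\qquad
a_{r,m}=e_m(4^{-1},\dots,4^{-r})\prod_{l=1}^{m-1}(1-4^{-l}),
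$$

where $e_m$ is the elementary symmetric polynomial. Euler's identity states that $e_m(x,x^2,\dots)=x^{m(m+1)/2}/\prod_{l=1}^m(1-x^l)$. So $a_{r,m}$ increases with $r$ to $a_m=4^{-m(m-1)/2}/(4^m-1)$, which proves the limit.

Next,

$$
f^2W_r''(f)\le-\frac1{\ln2}+2\sum_{m\text{ odd}}m(m+1)a_m<-1.44+1.34<0 .
$$

Thus $W_r$ is concave. It tends to infinity, so it is increasing. Finally, $fW_r'(f)\le1/\ln2+2\sum_{m\text{ even}}ma_m<2$. ∎

Let $s=k-r$. Since $f_s\le f_{s+1}\le4f_s$, concavity gives

$$
W_{r-1}(f_{s+1})\ge W_{r-1}(f_s)+V_r(f_s)\,(f_{s+1}-f_s),
$$

with equality if $f_{s+1}\in\{f_s,4f_s\}$. Fix $R$ and take $k$ large. Taking expectations, applying Lemma 7 and summing over $r=1,\dots,R$ gives

$$
\mathbb E\log_2f_k\ \ge\ \mathbb EW_R(f_{k-R})+\sum_{r=1}^R\mathbb E\bigl[V_r(f_{k-r})(g_{k-r}-b_{k-r})\bigr]. \tag{5}
$$

The right side is at least $W_R(1)-2R\eta$, for every state. Let $k\to\infty$ and then $R\to\infty$. Rényi entropy does not increase with its order, so $\liminf(k-\max\mathcal E_q)\ge\gamma$ for all $q\ge2$.

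### 3.3 Attainment

A Hermitian self-dual linear code $C\subset\mathbb F_4^n$ defines a stabilizer state [9], and such codes exist for every even $n$. For this state, $f(A)$ is the number of codewords supported in $A$. That number is a power of four, so (5) is an equality.

Choose $C$ uniformly at random. The nonzero isotropic vectors of $\mathbb F_4^m$ are those of positive even weight, and there are $\frac12(4^m+(-2)^m)-1$ of them. By Witt's theorem the unitary group permutes them transitively. Since $C$ has $2^n-1$ nonzero words, it contains each nonzero isotropic vector of $\mathbb F_4^n$ with probability $2/(2^n+2)$. Some code therefore satisfies

$$
\mathbb Ef_k\le1+\frac{4^k+(-2)^k-2}{4^k+2}\le2+2^{-k}.
$$

Call its state $\phi_n$. Summing the increments of Lemma 7 over the last $R$ steps gives

$$
\mathbb E(f_{k-R}-1)+\sum_{r=1}^R\mathbb Eg_{k-r}\le4^{-R}+2^{-k}+3R\eta .
$$

Equality in (5) and Lemma 8 now give

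$$
\mathbb E\log_2f_k\le W_R(1)+2\bigl(4^{-R}+2^{-k}+3R\eta\bigr).
$$

Thus $k-\mathcal E_2(\phi_n)\to\gamma$. Marginals of a stabilizer state have flat spectra, so all their Rényi entropies equal the von Neumann entropy. This proves Theorem 2(a). ∎

### 3.4 Stabilizer states lose a constant

Lewis [1] showed that a stabilizer state with a rank-deficient balanced marginal is not a local maximum of $E_k$. For $\phi_n$ we obtain a gain that is uniform in $n$. For $X\succ0$ and Hermitian $Y$, write

$$
\|Y\|_X^2=\int_0^\infty\operatorname{tr}\bigl[(Y(X+z)^{-1})^2\bigr]dz
$$

for the Bogoliubov–Kubo–Mori metric. We use a comparison due to Gao and Rouzé [10]. Appendix B recalls its proof, which does not need normalised matrices.

**Lemma 9.** *Let $X\succ0$, $X'\succeq0$ and $\mathcal D=\operatorname{tr}X'(\ln X'-\ln X)-\operatorname{tr}(X'-X)$. Then $\mathcal D\le\|X'-X\|_X^2$. If $X'\preceq QX$ with $Q>1$, then also*

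$$
\mathcal D\ge\kappa_Q\|X'-X\|_X^2,\qquad \kappa_Q=\frac{Q\ln Q-Q+1}{(Q-1)^2}\le\frac12 .
$$

*Proof of Theorem 2(b).* Put $v=\sqrt{1-\epsilon}\,\phi_n+\sqrt\epsilon\,\xi$, where $\xi$ is a circular complex Gaussian vector with covariance $2^{-n}I$. Let $M=2^k$ and $\nu=\|v\|^2$, and let $Z_A$ be the unnormalised marginal of $v$.

The mean over cuts of $\operatorname{tr}Z_A\ln(MZ_A)$ is at least $\nu\Delta_n\ln2+\nu\ln\nu$. Since $\mathbb E_\xi\nu=1$, its expectation is at least $\Delta_n\ln2$.

Now fix a cut, let $f=f(A)$ refer to $\phi_n$, and work in a Schmidt basis of $\phi_n$. Then $\mathbb E_\xi Z_A=\operatorname{diag}(x_\alpha)/M$. A fraction $1/f$ of the $x_\alpha$ equal $u=(1-\epsilon)f+\epsilon$, and the rest equal $\epsilon$. Hence

$$
\frac1M\sum_\alpha x_\alpha\ln x_\alpha=\ln u-\Bigl(1-\frac1f\Bigr)\epsilon\ln\frac u\epsilon .
$$

The $(\alpha,\beta)$ entry of $Z_A$ has variance $\epsilon(x_\alpha+x_\beta-\epsilon)/M^3$. Put $\ell_{\alpha\beta}=\ln(x_\alpha/x_\beta)$. Using $\ell\coth(\ell/2)\le2+|\ell|$,

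$$
\mathbb E_\xi\|Z_A-\mathbb E_\xi Z_A\|^2_{\mathbb E_\xi Z_A}
\le\frac\epsilon{M^2}\sum_{\alpha,\beta}\ell_{\alpha\beta}\coth\frac{\ell_{\alpha\beta}}2
\le2\epsilon+\frac2f\Bigl(1-\frac1f\Bigr)\epsilon\ln\frac u\epsilon .
$$

Either $f=1$, or $f\ge4$ and $(1-1/f)(1-2/f)\ge\frac38$. Since $1\le u\le f$, Lemma 9 gives

$$
\mathbb E_\xi\operatorname{tr}Z_A\ln(MZ_A)\le\ln f+2\epsilon-\tfrac38\,\mathbf 1[f>1]\,\epsilon\ln(1/\epsilon).
$$

For powers of four, $(\log_2f)^2\le f$. Cauchy–Schwarz therefore gives $(\mathbb E\log_2f_k)^2\le\Pr[f_k>1]\,\mathbb Ef_k$, so $\liminf\Pr[f_k>1]\ge\gamma^2/2>\frac15$. Averaging over cuts with $\epsilon=e^{-40}$ gives $\limsup\Delta_n\le\gamma-\epsilon/\ln2$. ∎

## 4. Qudits

The proof of Theorem 6 does not use the spin flip, so it extends to every local dimension $D$. Let $\Delta_{n,D}=k\log_2D-\max E_k$ and $Q=D^2$.

**Theorem 10.** *For even $n\ge4$,*

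$$
\Delta_{n,D}\ln2\ \ge\ \frac{Q\ln Q-Q+1}{Q^2-1}\Bigl(1-\frac{2Q}{n+2}\Bigr).
$$

*If $D$ is a prime power, then $\limsup\Delta_{n,D}\ln2\le\ln Q/(Q-1)$ along even $n$.*

The lower bound is positive exactly in Scott's nonexistence range $n>2(D^2-1)$ [3]. The ratio of the two large-$n$ bounds tends to one as $D\to\infty$.

*Proof.* Replace the Pauli matrices by the $Q$ Weyl operators, so that $\chi(A,j)=Q\|\Pi_jF(\rho_T)\|^2-1$, and put $\delta(A)=|A|\ln D-h(A)$. Let $X=\rho_A\otimes I$ and $X'=D\rho_{A\cup j}$. Then $X'\preceq Q\Pi_jX'=QX$, and the calculation (2) gives $\|X'-X\|_X^2=D\chi(A,j)$. Lemma 9, applied on the support of $X$, gives $p(A,j)\ge\kappa_Q\chi(A,j)$.

Repeat the proof of Theorem 6 with $s=k-2$, $t=k+2$, $N_i=D\rho_{T\setminus i}\otimes I$, $J=D^{-s}I$ and $\beta=1/(Q+1)$. Its three estimates become

$$
\mathbb E\|\bar F\|^2\le\frac Qt+\Bigl(1-\frac1t\Bigr)\Bigl(1+\frac{p_{k-1}}{\kappa_Q}\Bigr),\qquad \|G\|^2\le1+(Q-1)\beta,
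$$

$$
2\,\mathbb E\langle\bar F,G\rangle\ge(1-\beta)(2+p_{k-2})+Q\beta(2-d_{k-1}).
$$

Since $1-\beta=Q\beta$, they combine to

$$
p_{k-1}\ge\frac{\kappa_Q\,t}{t-1}\Bigl[(Q-1)\Bigl(\beta-\frac1t\Bigr)-Q\beta\,d_{k-2}\Bigr].
$$

The coefficient of $d_{k-2}$ has modulus less than one. Adding $d_{k-1}\ge d_{k-2}$ proves the lower bound.

For the upper bound, use random Hermitian self-dual codes over $\mathbb F_Q$, which define stabilizer states [11]. There are $(1+o(1))D^{2m-1}$ isotropic vectors in $\mathbb F_Q^m$. As in Section 3.3, the number $f$ of codewords supported in a given half therefore has mean $2+o(1)$. Finally, $\delta(A)=\ln f\le(f-1)\ln Q/(Q-1)$, because $f$ is a power of $Q$. ∎

## 5. Discussion and open problems

**Mixed states.** As in [1], averaging over any pure-state ensemble transfers the ceilings of Theorems 1 and 10 to the mean entanglement of formation of a mixed state.

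**Small sizes.** We do not determine the exact maximum at any new finite size. At $n=9,11,13,15$ our bounds are vacuous and those of [1] stand.

**The limiting constants.** We have not shown that $\Delta_n$ converges along either parity. By Theorem 2(b), any limit along even $n$ is strictly smaller than $\gamma$. Stabilizer states are thus asymptotically optimal for $q\ge2$ but not for $q=1$, in parallel with the change of maximiser at four qubits. The order at which this change occurs for large $n$ is open, as is the Rényi limit for odd $n$.

## Appendix A. The determinant inequality

We use Rotfel'd's inequality [12]: if $g:[0,\infty)\to[0,\infty)$ is concave with $g(0)=0$, then $\operatorname{tr}g(X+Y)\le\operatorname{tr}g(X)+\operatorname{tr}g(Y)$ for $X,Y\succeq0$.

*Proof of Lemma 4.* The four matrices $B_a=\sigma_aB\sigma_a$ have the same spectrum and sum to zero. So every eigenvalue $b$ of $B$ lies in $(-1,3)$.

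For $u>0$ we have $\sum_a(B_a+u)_+\succeq4uI$. Rotfel'd's inequality with $g(x)=\min(x,4u)$ gives $4u\operatorname{tr}I\le4\operatorname{tr}g((B+u)_+)$. Since

$$
g((b+u)_+)=u+b+(-b-u)_+-(b-3u)_+
$$

and $\operatorname{tr}B=0$, this says, summing over eigenvalues,

$$
\sum_b(-b-u)_+\ \ge\ 3\sum_b(b/3-u)_+ . \tag{6}
$$

Put $\varphi(b)=b-\ln(1+b)-\frac38b^2$. We must show that $\sum_b\varphi(b)\ge0$. For $0\le r<1$,

$$
\varphi(-r)=\int_0^1\varphi''(-u)\,(r-u)_+\,du,\qquad \varphi''(-u)=(1-u)^{-2}-\tfrac34>0 .
$$

Integrating (6) against $\varphi''(-u)$ gives $\sum_{b<0}\varphi(b)\ge3\sum_{b>0}\varphi(-b/3)$.

It remains to check that $\varphi(3r)+3\varphi(-r)\ge0$ on $[0,1)$. This function vanishes at $r=0$, and its derivative is

$$
\frac{12r}{(1+3r)(1-r)}-9r=\frac{3r(1-3r)^2}{(1+3r)(1-r)}\ge0.\qquad∎
$$

## Appendix B. Relative entropy and the metric

*Proof of Lemma 9.* With $Y=X'-X$, Taylor's formula gives $\mathcal D=\int_0^1(1-u)\|Y\|^2_{X+uY}\,du$. As a function of $X$, the quantity $\|Y\|_X^2$ is homogeneous of degree $-1$. It also decreases in the operator order, because $\operatorname{tr}(YPYP)$ increases with $P\succeq0$.

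The bound $X+uY\succeq(1-u)X$ gives the upper estimate. If $X'\preceq QX$, then $X+uY\preceq(1+(Q-1)u)X$. This gives the lower estimate, with $\kappa_Q=\int_0^1\frac{1-u}{1+(Q-1)u}\,du$. ∎
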